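# Colouring (C₄, 4K₁)-free graphs in polynomial time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a deterministic polynomial-time algorithm that optimally colours every graph with no induced 4-cycle and no independent set of size four. This proves a conjecture of Lozin and Malyshev. The bound on the independence number is best possible unless P = NP: colouring is NP-complete for C₄-free graphs that are the union of four cliques.

## 1. Introduction

Král', Kratochvíl, Tuza and Woeginger [9] classified the complexity of Colouring for one forbidden induced subgraph. Lozin and Malyshev [10] did so for sets of forbidden induced subgraphs on at most four vertices, leaving three minimal open cases. One is the class of $(C_4,4K_1)$-free graphs, which they conjectured to be polynomial-time colourable. The question is also posed in the survey [6], and Gaspers and Huang [4] call it a major open problem.

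The best previous results are the following.

- Polynomial-time algorithms are known if one also forbids $C_5$ (Fraser, Hamel, Hoàng, Holmes and LaMantia [2]) or $C_6$ (Penev [12]).
- In 2026, Robin and Talon [13] found further tractable subclasses of bounded clique-width. They record that the problem is open even for $C_4$-free graphs covered by three cliques.
- For the whole class, Gaspers and Huang [4] gave a 2-approximation.
- Colouring is NP-complete for $(C_4,P_9)$-free graphs (Gaspers, Huang and Paulusma [5]).

We prove the conjecture and a matching hardness result.

**Theorem 1.** *An optimal colouring of a $(C_4,4K_1)$-free graph can be computed in deterministic polynomial time.*

**Theorem 2.** *Colouring is NP-complete for $C_4$-free graphs whose vertex set is the union of four cliques, and hence for $(C_4,5K_1)$-free graphs.*

Together these determine the complexity for $(C_4,sK_1)$-free graphs for every $s$. Theorem 2 also implies the $(C_4,P_9)$-free hardness result. The exponent in Theorem 1 comes from Ramsey's theorem and is very large.

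**Method.** Our strategy resembles that of Hermelin, Mnich and van Leeuwen [8] for claw-free graphs. They decompose the graph into simple strips, guess a bounded description of how a solution meets them, and reduce the rest to matching. Our graphs may contain claws, so we construct our own strips. The main obstruction is a cycle of cliques joined by half graphs, which is the selection gadget in the hardness proof of [8]. We handle it by exchange arguments. Lemma 3 uses the combination of linear programming duality and ε-nets familiar from $(p,q)$-theorems [1, 11].

## 2. Preliminaries

In Sections 2–6 we work in the complement $H=(V,E)$ of the input graph. Put $n=|V|$, and write $x\sim y$ for adjacency in $H$. We seek a partition of $V$ into the fewest cliques, called *blocks*. The graph $H$ has no $K_4$ and satisfies:

> **(2K)** For any two edges $ab$ and $cd$, one of $ac,ad,bc,bd$ is an edge.

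Besides Ramsey's theorem and network flows, we use two published results.

- $V$ can be partitioned in polynomial time into four independent sets $V_1,\dots,V_4$ [4]. We fix these and call them *parts*.
- A finite family of nonempty sets, with VC-dimension at most $d$ and fractional transversal number at most $t$, has a transversal of size bounded in terms of $d$ and $t$. This is the ε-net theorem [7].

Put $N_c(v)=N(v)\cap V_c$. For $u,v$ in the same part, write $u\le_c v$ if $N_c(u)\subseteq N_c(v)$. By (2K), this is a total preorder on each part. For an edge $e$, let $M(e)$ be the set of vertices adjacent to neither end of $e$.

A *marking* gives each vertex a mark that determines its part. Given a marking and $X\subseteq V$, the *$X$-class* of $v$ is determined by its mark, the set $N(v)\cap X$, and the set $\{(x,c):x\in X,\ x\le_c v\}$.

An edge is *$X$-solid* if its ends can be named $a,b$, with $a\in V_c$, so that some $x\in X$ satisfies $x\sim a$ and $x\le_c b$. Other edges are *$X$-rich*. The definitions give:

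> **(S1)** If $ab$ is solid, then every pair with one vertex in the class of $a$ and one in the class of $b$ is a solid edge.
>
> **(S2)** If $ab$ is solid, $a\in V_c$ and $b\le_c b'$, then $ab'$ is a solid edge.

## 3. Models

We show that, for a suitable bounded set $X$, every small configuration containing a rich edge repeats in a regular way.

Fix a marking and a clique partition $S$. A *model* of $W\subseteq V$ is a sequence of eight injective maps $W\to V$, written $x\mapsto x_i$ for $1\le i\le8$, such that:

- each map preserves marks, adjacency, non-adjacency, the size of the block containing a vertex, and whether two vertices lie in the same block;
- for all $x,y\in W$, the adjacency of $x_i$ and $y_j$ is the same for all $i<j$.

We call $x_i$ a *copy* of $x$. If $W$ contains a block $K$, then each copy $K_i$ is a block.

Write $x\to y$ if $x_i\sim y_j$ for $i<j$. A pair is *empty*, *one-way* or *full* if it has zero, one or two of the possible arcs. Write $x\Rightarrow y$ for a one-way pair and $x\leftrightarrow y$ for a full pair. Two elements are *twins* if they have the same in-neighbours and the same out-neighbours. Reversing the sequence reverses all arcs.

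> **(M0)** A pair inside a part is empty. An adjacent pair is not empty. A full pair is adjacent.

For the last two statements, apply (2K) to $x_1y_1,x_2y_2$ and to $x_1y_2,x_2y_1$, respectively.

**Lemma 3.** *There is a set $X^\circ$, of size bounded in terms of the number of marks, such that the following holds for every $X\supseteq X^\circ$. Every set $W$ of at most 12 vertices that contains an $X$-rich edge has a model in which:*

- **(M1)** *every $X$-rich edge is one-way, and hence every full pair is an $X$-solid edge;*
- **(M2)** *vertices in the same $X$-class are twins;*
- **(M3)** *if $a\Rightarrow b$ and $a'\Rightarrow b'$ are $X$-rich edges with $M(ab)\cap X=M(a'b')\cap X$, then $a\Rightarrow b'$, $a'\Rightarrow b$, and the pairs $aa'$, $bb'$ are empty.*

*Proof.* A *pattern* on at most 12 elements specifies their marks, adjacencies, block sizes and same-block relation. It also specifies three lists: a nonempty list of edges, a list of pairs of elements, and a list of pairs of edges. The number of patterns is bounded.

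An *occurrence* is an injective map into $V$ respecting the data other than the lists. A vertex $x$ *kills* an occurrence if one of the following holds in it:

1. a listed edge is $\{x\}$-solid;
2. a listed pair of elements lies in two different $\{x\}$-classes;
3. $x\in M(e)\mathbin{\triangle}M(f)$ for a listed pair of edges $e,f$.

Every occurrence has a killer, namely an end of a listed edge.

For a fixed pattern, the set of killers is a fixed Boolean combination of boundedly many sets of the forms $N_c(v)$ and $\{x:x\le_c v\}$. As $v$ ranges over a part, the sets of either form are a chain. Thus the killer sets have $t^{O(1)}$ traces on any $t$ vertices, so their VC-dimension is bounded.

Let $L$ be the Ramsey number for a monochromatic $K_8$ with $2^{144}$ colours. Call a pattern *good* if it has $L$ occurrences such that no vertex of one kills another.

Let $\tau^*$ be the fractional transversal number of the killer sets of a pattern. By linear programming duality, there is a distribution on its occurrences under which each vertex kills with probability at most $1/\tau^*$. Among $L$ independent samples, the probability that a vertex of one kills another is at most $12L^2/\tau^*$. So a pattern that is not good has $\tau^*\le12L^2$, and its killer sets have a bounded transversal. Let $X^\circ$ be the union of these transversals.

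Given $X$ and $W$, take the pattern of $W$ that lists all $X$-rich edges, all pairs in a common $X$-class, and all pairs of $X$-rich edges with the same set $M(e)\cap X$. No vertex of $X$ kills the identity occurrence, so the pattern is good. Apply Ramsey's theorem to its $L$ occurrences, colouring each pair by the adjacency matrix between them. We obtain a model in which no vertex of one copy kills another copy. This gives (M2).

For (M1), suppose a rich edge $ab$ is full, with $a\in V_c$. Choose $\{i,j\}=\{1,2\}$ with $b_i\le_c b_j$. Since $b_i\sim a_j$, the vertex $b_i$ kills copy $j$, a contradiction.

For (M3), we have $a_2\in M(a_1b_1)$ and $b_1\in M(a_2b_2)$. Hence $a_2\in M(a'_1b'_1)$ and $b_1\in M(a'_2b'_2)$. These and the symmetric statements show that $aa'$ and $bb'$ are empty, and exclude $b'\to a$ and $b\to a'$. Also $a_1\notin M(a_2b_2)$, so $a_1\notin M(a'_2b'_2)$, which forces $a\to b'$. Symmetrically $a'\to b$. ∎

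We will often select copies by prescribing the order of their indices. One prescription makes a non-empty pair adjacent, or a non-full pair non-adjacent. Any acyclic set of prescriptions on four copies can be met.

A *ring* consists of four elements with $w\Rightarrow x\Rightarrow y\Rightarrow z\Rightarrow w$.

**Lemma 4.** *The following hold in every model.*

- **(R1)** *If $x\Rightarrow y\Rightarrow z$, then $x\leftrightarrow z$. Hence no three elements are pairwise one-way, and a ring meets all four parts.*
- **(R2)** *Suppose $w\leftrightarrow y$ and $x\leftrightarrow z$. Then the pairs $wx,xy,yz,zw$ either form a ring, or include both an empty pair and a full pair.*
- **(R3)** *Suppose $vp,vq$ are one-way, $p\leftrightarrow q$, and $vy$ is not empty. Then either one of $yp,yq$ is full and the other is empty, or $y\leftrightarrow v$ and $pv,vq,qy,yp$ form a ring.*
- **(R4)** *Suppose $a\Rightarrow b$ for all $a\in\mathcal A$ and $b\in\mathcal B$, and all pairs inside $\mathcal A$ or inside $\mathcal B$ are empty. If $ha^*$ and $hb^*$ are non-empty for some $a^*\in\mathcal A$ and $b^*\in\mathcal B$, then $h$ is full to all of $\mathcal A$ or to all of $\mathcal B$.*

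*Proof.* (R1) Otherwise choose $\{i,j\}=\{2,3\}$ with $x_i\not\sim z_j$. The edges $y_1z_j$ and $x_iy_4$ violate (2K).

(R2) If none of the four pairs is empty, choose an arc from each. An acyclic choice would give a $K_4$. So every choice is a directed cycle, which forces a ring. If none is full, choose a missing arc from each and argue in the same way using (2K).

(R3) If $vy$ is full, use (R2). If it is one-way, neither $yp$ nor $yq$ is one-way, by (R1). If both are full, we obtain a $K_4$. If both are empty, choose copies with $v$ adjacent to $y$ but to neither $p$ nor $q$. These violate (2K).

(R4) Suppose $ha$ is one-way for some $a\in\mathcal A$. Then $h\leftrightarrow b^*$ by (R1). For each $b\in\mathcal B$, applying (R3) with $(v,p,q,y)=(a,h,b^*,b)$ gives $h\leftrightarrow b$. The case of a one-way pair $hb$ is symmetric.

Otherwise, if the conclusion fails, some pairs $ha$ and $hb$ are empty. Choose copies with $a\sim b$, $h\sim b^*$ and $a\not\sim b^*$. These violate (2K). ∎

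## 4. An extremal optimal partition

We apply Lemma 3 three times, obtaining sets $X_0\subseteq X_1\subseteq X_2$ of bounded size. We speak of $i$-classes, $i$-solid edges and $i$-rich edges. A *level-$i$ model* is one supplied by the $i$-th application.

**Level 0.** Mark each vertex by its part, and use the partition into singletons.

**Lemma 5.**

- **(a)** *No triangle has three 0-rich edges.*
- **(b)** *If $vp,vq,vy$ are 0-rich edges and $p\sim q$, then $yp$ or $yq$ is a 0-solid edge.*
- **(c)** *Let $yp,pv,vq$ be 0-rich edges, with $y\sim v$ and $p\sim q$. Call $y,v$ opposite, and likewise $p,q$. The four vertices lie in different parts. Each is joined by a 0-solid edge to every non-isolated vertex in the part of its opposite.*

*Proof.* Statements (a) and (b) follow from (M0), (M1), (R1) and (R3).

For (c), let $s$ be non-isolated and let $t\sim s$. Take a model of $\{y,p,v,q,s,t\}$. By (R1) and (R2), $y,p,v,q$ form a ring, so they lie in different parts.

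For $w\in\{s,t\}$, let $U(w)$ be the set of ring elements $x$ with $w\to x$. We apply $K_4$-freeness and (2K) to $s_1,t_1$ and later copies of the ring.

- Any three ring elements have copies forming a triangle. So $|U(w)|\le2$.
- If $x\in U(w)$, choose copies of the two ring neighbours of $x$ that are non-adjacent to a copy of $x$. They form an edge, so one of them belongs to $U(w)$.
- Any two ring elements have adjacent copies. So $|U(s)\cup U(t)|\ge3$.

Thus $U(s)$ consists of two consecutive ring elements. It omits the one in the part of $s$, so it contains the opposite element $x$. Reversing the sequence gives $s\leftrightarrow x$, and $sx$ is a 0-solid edge. ∎

Let $\delta(x,y)$ be the number of non-neighbours of $x$ in the part of $y$. Give a 0-rich edge $xy$ the cost $\delta(x,y)+\delta(y,x)\le n$, and give 0-solid edges cost zero. The cost of a clique partition is the total cost of the edges inside its blocks, plus a *penalty* of $n$ for each two-vertex block whose edge is 0-solid.

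**Fix a partition $S$ with the fewest blocks and, subject to this, minimum cost.** An *$S$-edge* is an edge inside one of its blocks.

**Level 1.** Mark each vertex by its 0-class and the set of 0-classes in which it has a neighbour. Apply Lemma 3 with the partition $S$.

In a level-1 model, copies keep their 0-classes. By (S1), every edge between copies of a one-way pair is 0-rich.

**Lemma 6.** *Take a level-1 model of a set containing blocks $K=\{v,p,q\}$ and $K'\ni v'$. Suppose $vp,vq$ are one-way, and $v,v'$ are twins in the same 0-class. Then $v'$ is incident with two 0-rich edges of $K'$.*

*Proof.* Suppose not. By Lemma 5(a), $pq$ is 0-solid. We name the members of $K'-v'$ as $x$ and $y$, either of which may be absent. Interchanging $p,q$ if necessary, use the first applicable rule.

1. Some member $x$ has $v'x$ 0-rich. Apply Lemma 5(b) to copies of $x,p,q$ adjacent to one copy of $v$. We may then assume that $xq$ is 0-solid.
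2. Some member $x$ is full to $p$ or $q$. We may assume that $x\leftrightarrow q$.
3. Otherwise, by (R3), each member forms a ring with $p,v,q$ and so lies in the fourth part. There is at most one member, and we let $x$ be absent.

Let $y$ be the remaining member, if any. Then $v'y$ is 0-solid. Also $yq$ is not full: under rules 1 and 2 that would give a $K_4$, and rule 3 excludes it.

Reverse the sequence if necessary so that $v\Rightarrow q$. By (R3), either $y\leftrightarrow p$ or $p\Rightarrow v\Rightarrow q\Rightarrow y\Rightarrow p$. In both cases $y\to p$.

The blocks $\{v_4,p_4,q_4\}$ and $\{v'_1,x_1,y_1\}$ are distinct, since $v_4$ has two 0-rich $S$-edges and $v'_1$, in the same part, does not. Omitting absent vertices, replace them by the cliques
$$\{v_4,p_4,y_1\}\qquad\text{and}\qquad\{v'_1,x_1,q_4\}.$$

The edge $v'_1q_4$ is strictly cheaper than $v_4q_4$, because $q_2$ is adjacent to $v'_1$ but not to $v_4$. The edge $v_4y_1$ is 0-solid, and no new penalty arises. It remains to pay for $p_4y_1$ and $q_4x_1$.

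If $|K'|=1$, neither edge exists. If $|K'|=2$, only one exists. It is 0-solid under rule 1, and otherwise the old penalty pays for it. So let $|K'|=3$. If both edges are 0-solid, there is nothing to pay.

*Case A: $p_4y_1$ is 0-rich.* Apply Lemma 5(c) to the path $y_1,p_4,v_4,q_4$. The vertex $x_1$ has neighbours in the parts of $y,v,q$, so it lies in the part of $p$. Hence $q_4x_1$ is 0-solid.

Let $s$ be any neighbour of $x_1$ in the part $V_c$ of $y$. By Lemma 5(c) and (S1), $s$ is adjacent to all copies of $v$ and $v'$. We have $s\not\sim q_2$, since otherwise $s,x_1,v'_1,q_2$ form a $K_4$. Choose $j\in\{3,5\}$ with $v_j\not\sim p_4$. As $v_j\not\sim q_2$, applying (2K) to $sv_j$ and $p_4q_2$ gives $s\sim p_4$.

Thus $x_1\le_c p_4$. By (S2), the discarded edge $x_1y_1$ is 0-rich, and it costs at least as much as $p_4y_1$.

*Case B: $q_4x_1$ is 0-rich.* Rule 1 was not used, so $v_4x_1$ is a 0-solid edge. Apply Lemma 5(c) to the path $x_1,q_4,v_4,p_4$. Now $y_1$ lies in the part of $q$, so $p_4y_1$ is 0-solid.

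Let $s$ be any neighbour of $y_1$ in the part $V_c$ of $x$. Again $s$ is adjacent to all copies of $v$. Choose $j\in\{4,6\}$ with $p_j\not\sim v_5$. We have $s\not\sim p_j$, since otherwise $s,y_1,v_j,p_j$ form a $K_4$. Applying (2K) to $sv_5$ and $p_jq_4$ gives $s\sim q_4$.

Thus $y_1\le_c q_4$. So $x_1y_1$ is 0-rich and costs at least as much as $q_4x_1$.

In every case the total cost decreases, contradicting the choice of $S$. ∎

**Lemma 7.** *No level-1 model has elements $p,v,v',u,u',s$, where possibly $v=v'$ or $u=u'$, such that*
$$p\Rightarrow\{v,v'\}\Rightarrow\{u,u'\}\Rightarrow s\Rightarrow p$$
*and $pv'$, $vu$, $u's$ are $S$-edges whose blocks lie in the modelled set.*

*Proof.* Suppose otherwise. Let $t$ be the third vertex, if any, of the block containing $vu$. By Lemma 5(a), $tv$ or $tu$ is 0-solid. By reversal symmetry, assume that $t$ is absent or $tv$ is 0-solid.

We first show that $v,v'$ are twins in the same 0-class. Each forms a ring with $p,u,s$, so they lie in the same part. By Lemma 5(c), their copies have 0-solid edges to all non-isolated vertices in the part of $s$. Using $p_3,p_5,u_3,u_5$ for the other two parts, we see that $v'_4$ lies between $v_2$ and $v_6$ in every preorder $\le_c$.

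Therefore $v'_4$ belongs to the common 0-class of $v_2$ and $v_6$. Also, a vertex with the same adjacency to $v_2$ and $v_6$ has that adjacency to $v'_4$. Applying this to the copies with indices 1 and 7 shows that $v,v'$ are twins.

Let $t'$ be the third vertex, if any, of the block containing $pv'$. If $t'v'$ were one-way, Lemma 6 would give $v$ two 0-rich $S$-edges. Hence $t'$ is absent or $t'\leftrightarrow v'$.

Swap $v'_1$ and $v_3$ between their blocks. Both blocks remain cliques, and solidity and penalties are unchanged. The edge at $p_1$ becomes strictly cheaper. The edge at $u_3$ becomes cheaper by
$$\Delta=\delta(v_3,u_3)-\delta(v'_1,u_3)>0.$$
The only other cost that can change is that of $t'_1v'_1$, if this edge is 0-rich. In that case $t'$ is not in the part of $p$, $v$ or $s$. So it lies in the part of $u$, and this cost rises by exactly $\Delta$. The total cost decreases, a contradiction. ∎

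## 5. Strips

Group the 1-rich edges by the set $\lambda=M(e)\cap X_1$. Each nonempty group is a *strip*, which we also denote by $\lambda$. There are boundedly many strips.

**Lemma 8.** *The ends of the edges of a strip induce a connected bipartite graph.*

*Proof.* By (2K), the ends of any nonempty set of edges induce a connected graph, and a shortest odd cycle has length at most five. So it suffices to consider at most five edges of the strip. In a level-1 model, (M3) shows that their tails are pairwise non-adjacent, and so are their heads. ∎

Call the two sets of this bipartition the *sides* of the strip. By connectivity, in any level-1 model all edges of a strip point from the same side to the other.

**Level 2.** Mark each vertex by its 1-class, the sides containing it, and the sides to which it is complete. Apply Lemma 3 once more, and call the 2-classes *types*.

An edge is *tight* if the types of its ends are not complete to each other. Tight edges are rich at all three levels. The strip of a tight edge is determined by the types of its ends.

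**Lemma 9.** *If $vp$ and $v'q$ are tight edges in different strips, and $v,v'$ have the same type, then $p\sim q$. The tight edges incident with a type belong to at most two strips.*

*Proof.* By symmetry, some $x\in X_1$ lies in $M(vp)\setminus M(v'q)$. Then $x$ is adjacent to $q$ but to none of $v,v',p$. In a level-2 model, all copies keep these adjacencies to $x$, and $vp,vq$ are one-way.

Choose copies with $v_i\sim p_j$ and $v_i\not\sim q_l$. Applying (2K) to $v_ip_j$ and $xq_l$ gives $p_j\sim q_l$. By (R1), $p\leftrightarrow q$, so $p\sim q$.

Three strips would give three pairwise full elements, each one-way with $v$. This yields a $K_4$. ∎

Let $R$ be the set of tight $S$-edges. For a type $Z$, let $\Lambda(Z)$ be the set of strips containing an edge of $R$ incident with $Z$.

**Lemma 10.** *The sides of each strip $\lambda$ can be named $A_\lambda,B_\lambda$ so that:*

- **(a)** *whenever a block contains a tight edge of $\lambda$, its third vertex, if any, is complete to $B_\lambda$;*
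- **(b)** *every type $Z$ with $\lambda\in\Lambda(Z)$ and $|\Lambda(Z)|=2$ lies in $A_\lambda$.*

*Proof.* Suppose neither of the sides $A,B$ can serve as $B_\lambda$. The failure of $A$ has one of two witnesses.

- There is a block $\{a^*,b,h_A\}$, where $a^*\in A$ and $a^*b$ is a tight edge of $\lambda$, and $h_A$ has a non-neighbour $a^\circ\in A$. Take this block and an edge of $\lambda$ at $a^\circ$.
- There are $a^\circ,a^*\in A$ of the same type and edges $a^\circ b,a^*h_A\in R$, the first in $\lambda$ and the second not. Take their two blocks. Here $h_A\sim b$ by Lemma 9.

Take a corresponding witness for $B$, with vertices $h_B,b^*,b^\circ$. Consider a level-1 model of these at most 12 vertices.

Let $\mathcal A\subseteq A$ and $\mathcal B\subseteq B$ consist of the ends of the chosen edges of $\lambda$, together with $a^*$ and $b^*$. By (M2) and (M3), they satisfy the hypothesis of (R4), after reversal if necessary.

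For either kind of witness, $h_A$ has a neighbour in each of $\mathcal A,\mathcal B$, and $h_Aa^\circ$ is not full. So $h_A$ is full to all of $\mathcal B$. Likewise $h_B$ is full to all of $\mathcal A$.

Applying (R2) to $a^\circ,b^\circ,h_B,h_A$ shows that $h_Ah_B$ is not empty. Applying it to $a^*,b^*,h_B,h_A$ then gives
$$h_A\Rightarrow a^*\Rightarrow b^*\Rightarrow h_B\Rightarrow h_A.$$
Let $ab$, with $a\in A$, be the $S$-edge of $\lambda$ in the first witness. Apply (R2) twice more, with $a$ in place of $a^*$ and with $b$ in place of $b^*$. This gives $h_A\Rightarrow a$ and $b\Rightarrow h_B$. The $S$-edges $h_Aa^*$, $ab$, $b^*h_B$ contradict Lemma 7. ∎

**Lemma 11.** *Let $\{v,p,h\}$ and $\{v',q,h'\}$ be blocks, with $v,v'$ of the same type. Suppose $vp$ and $v'q$ are tight edges of different strips $\lambda$ and $\mu$. If the types of $h,h'$ are not complete to each other, then $h$ is complete to $A_\lambda\cup B_\lambda$, and $h'$ is complete to $A_\mu\cup B_\mu$.*

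*Proof.* By Lemma 10, $v\in A_\lambda$ and $h$ is complete to $B_\lambda$. Suppose $h\not\sim a$ for some $a\in A_\lambda$. Take a level-1 model of the two blocks and an edge of $\lambda$ at $a$. By Lemma 9 and (R1), $p\leftrightarrow q$.

By Lemma 7, neither $h$ nor $h'$ forms a ring with $p,v,q$. So (R3) shows that $hp,h'q$ are full and $hq,h'p$ are empty. We show that $h\leftrightarrow h'$.

If $h'v$ is one-way, apply (R3) to the one-way pairs $vh',vq$ and the element $h$.

Otherwise $h'\leftrightarrow v$. Then $h'\leftrightarrow a$ too. Indeed, $av$ is empty and $ap$ is one-way by (M3), so copies with $a\sim p$, $v\not\sim p$ and $h'\not\sim a$ would violate (2K). Now apply (R2) to $a,p,h',h$. The pair $ph'$ is empty, and neither $ap$ nor $ha$ is full. Hence $h\leftrightarrow h'$.

Thus $hh'$ is 1-solid, contrary to the hypothesis. The statement for $h'$ is symmetric. ∎

Call a type *central* if one of its vertices is incident with two edges of $R$. These edges lie in a triangle, so they belong to different strips by Lemma 8.

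**Lemma 12.** *Let $Z$ be central, with $\Lambda(Z)=\{\lambda,\mu\}$. There are unions of types $P_Z,Q_Z$, complete to each other, such that:*

- *every block meeting $Z$ consists of one vertex from each of $Z,P_Z,Q_Z$;*
- *tight edges of $\lambda$ from $Z$ lead to $P_Z$, and those of $\mu$ lead to $Q_Z$.*

*Moreover, no block contains two vertices of central types.*

*Proof.* Let $v\in Z$ have edges $vp,vq\in R$ in $\lambda,\mu$, respectively. Consider the neighbours of $v$ along 0-rich edges. By Lemma 5(b), they induce a complete multipartite graph. It has an edge and no triangle, so it is complete bipartite. Its edges are 0-solid by Lemma 5(a).

Let $P_Z\ni p$ and $Q_Z\ni q$ be the unions of the 0-classes meeting its two sides. They are complete to each other by (S1).

Every $z\in Z$ has the same level-1 mark as $v$. So its 0-rich edges lead to $P_Z\cup Q_Z$. By Lemma 6, its block has two 0-rich edges at $z$. The third edge is 0-solid, so by (S1) it joins $P_Z$ to $Q_Z$. A second central vertex in the block would make all three edges 0-rich, which is impossible.

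Finally, a tight edge of $\lambda$ from $Z$ ends in $B_\lambda$. That end is non-adjacent to $p\in B_\lambda$, so it is not in $Q_Z$. The argument for $\mu$ is the same. ∎

## 6. The algorithm

### Groups

Call a vertex *passive* if its type is not central and it is incident with no edge of $R$. The type of a passive vertex is complete to the types of the other vertices in its block.

Every block of $S$ is of exactly one of three kinds:

1. all its vertices are passive;
2. it has one vertex $z$ of central type, and each other vertex is passive or joined to $z$ by an edge of $R$;
3. it has no vertex of central type, and consists of one edge of $R$ and possibly one passive vertex, called its *hub*.

For an edge of strip $\lambda$, call its end in $A_\lambda$ its *anchor*. The *hub type* of a block of kind 3 is the type of its hub, or "none".

Fix a numbering of $V$. Let $Z$ be a non-central type with $\Lambda(Z)=\{\lambda,\mu\}$. The hubs of the $\lambda$-edges of $R$ anchored in $Z$ are complete to $Z\cup B_\lambda$. They can therefore be permuted among these edges without changing $R$ or the number of blocks. Sort them so that equal hub types are consecutive in the order of the anchors. Do the same for $\mu$.

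We can now split $Z$ into boundedly many intervals, called *groups*, within each of which the hub type depends only on the strip. Every other type is a single group. Sorting does not change which hub types occur for a given type and strip, so the conclusions of Lemmas 10–12 remain valid.

Groups are of four kinds.

- A *central* group is a central type.
- A *plain* group is incident with edges of $R$ from at most one strip.
- A *free* group is non-central and uses two strips, and either one of its two hub types is "none" or they are complete to each other.
- Every remaining group is *constrained*. By Lemma 11, each of its hubs is complete to both sides of the corresponding strip.

### A matching problem

Create a family of nodes as follows.

- Each vertex of a plain or constrained group gets one node. It accepts the strips used by $R$ at that group.
- Each vertex of a central or free group gets two nodes, one accepting each of the group's two strips.

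For every tight edge $ab$ of a strip $\lambda$, join the nodes of $a$ and $b$ that accept $\lambda$, if both exist. By Lemma 10(b), the resulting graph is bipartite, with the anchors on one side.

A *node class* consists of the nodes from one group that accept the same strips. The set $R$ gives a matching in this graph. The *quota* of a node class is the number of its nodes covered by that matching. Given the quotas, an integral maximum flow finds a matching meeting all of them exactly.

The *census* of $S$ records, for every set of at most three groups, how many blocks consist of one vertex from each. It comprises boundedly many integers between $0$ and $n$. It determines the kinds of the groups, their hub types and the quotas.

**Lemma 13.** *Given the census and any matching $R'$ meeting the quotas, one can construct a clique partition with $|S|$ blocks in polynomial time.*

*Proof.* View $R'$ as a set of edges of $H$. We form blocks from the central vertices, the vertices covered by $R'$, and *placeholders*. A placeholder stands for an arbitrary vertex of a specified type. Start with one placeholder for each passive vertex of $S$.

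*Blocks of kind 1.* Reproduce them using placeholders.

*Central groups.* Give each $z\in Z$ its partners in $R'$. Fill any missing $P_Z$-position or $Q_Z$-position with a placeholder for a passive vertex that occupied such a position at $Z$ in $S$. The quotas make the numbers agree. Lemma 12 shows that the resulting blocks are cliques.

*Edges anchored in a plain group.* There are equally many in $R'$ and $R$. Give the new edges the old hub placeholders. These are complete to the anchor's type, and to $B_\lambda$ by Lemma 10(a).

*Edges anchored in constrained groups.* Fix a strip $\lambda$. Every node on its side $B_\lambda$ that accepts $\lambda$ accepts no other strip. So the quotas determine the total number of $\lambda$-edges. They also determine the number anchored outside constrained groups.

Hence $R'$ and $R$ have equally many $\lambda$-edges anchored in constrained groups. Distribute the old hub placeholders arbitrarily among the new edges. This is valid because these hubs are complete to $A_\lambda\cup B_\lambda$.

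*Edges anchored in a free group.* Let the group have type $Z$ and quotas $k_\lambda,k_\mu$. It accounted for $k_\lambda+k_\mu$ blocks of kind 3. Suppose $t$ of its vertices are incident with two edges of $R'$. By Lemma 9, these give $t$ triangles.

Give each of the remaining $k_\lambda+k_\mu-2t$ edges a hub placeholder of the type belonging to its strip, unless that type is "none". This leaves $t$ placeholders for each strip that has hubs. Form $t$ further blocks, each containing a new placeholder of type $Z$ and one leftover hub from each such strip. These are cliques because the group is free. The total is again $k_\lambda+k_\mu$ blocks.

We have formed $|S|$ blocks. In each plain or constrained group, $R'$ covers as many vertices as $R$. In a free group it covers $t$ fewer, and we added $t$ placeholders. Thus, for every type, the number of unused vertices equals the number of placeholders. Substitute them arbitrarily. ∎

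**Proof of Theorem 1.** Compute the four parts of $H$. Enumerate:

1. the bounded sets $X_0\subseteq X_1\subseteq X_2$, from which the marks, strips, sides and types are computed;
2. the names of the sides, the unions of types $P_Z,Q_Z$, and the boundedly many cut points defining the groups;
3. the census.

There are $n^{O(1)}$ choices. For each, solve the flow problem and attempt the construction of Lemma 13. Discard the choice if a step fails or the output is not a clique partition of $H$. Return the smallest partition found.

For the choice corresponding to $S$, the quotas are feasible, and Lemma 13 produces an optimal partition. Its blocks are the colour classes of an optimal colouring of the input graph. ∎

## 7. Proof of Theorem 2

Membership in NP is clear. We reduce from Numerical Matching with Target Sums, which is NP-complete [3, SP17]. Given positive integers $a_i,b_i,c_i$ for $1\le i\le m$, it asks for a permutation $\pi$ such that the multisets $\{a_i+b_{\pi(i)}\}$ and $\{c_i\}$ are equal.

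We may assume that $\sum c_i=\sum a_i+\sum b_i$, and that $\{c_i\}$ is a submultiset of the $m^2$ sums $a_i+b_j$. Otherwise the answer is no. Let $D$ be the multiset of the remaining $m^2-m$ sums.

Construct $G$ from four cliques of size $m^2$:
$$Z=\{z_{ij}\},\qquad P\cup P',\qquad Q\cup Q',\qquad T\cup T'.$$
Here $P=\{p_1,\dots,p_m\}$, $Q=\{q_1,\dots,q_m\}$, and $T$ has a vertex $t_d$ for each member $d$ of $D$. Thus $|P'|=|Q'|=m^2-m$ and $|T'|=m$. Add these edges:

- $z_{ij}p_l$ if $a_i<a_l$;
- $z_{ij}q_l$ if $b_j<b_l$;
- $z_{ij}t_d$ if $a_i+b_j<d$;
- all edges between $T'$ and $P'\cup Q'$.

**$G$ is $C_4$-free.** Between any two of the four cliques, neighbourhoods are nested. So an induced $C_4$ must meet at least three cliques. It then has two adjacent vertices in different cliques, each with neighbours in two cliques other than its own. Only vertices of $Z$ and $T'$ can have such neighbours, and there are no edges between these two sets.

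**A solution gives an $m^2$-colouring.** Given $\pi$, put $z_{i\pi(i)},p_i,q_{\pi(i)}$ and a vertex of $T'$ in one colour class. Put each remaining $z_{ij}$ with its own vertex $t_d$ satisfying $d=a_i+b_j$, a vertex of $P'$, and a vertex of $Q'$.

**An $m^2$-colouring gives a solution.** Each colour class contains exactly one vertex of each clique. The $m$ classes meeting $T'$ therefore contain all of $P\cup Q$, and the other classes contain $T$.

A class containing $z_{ij},p_l,q_{l'}$ satisfies $a_i+b_j\ge a_l+b_{l'}$. A class containing $z_{ij},t_d$ satisfies $a_i+b_j\ge d$. Summed over all classes, the two sides are equal, so equality holds in every class.

The sums in the classes meeting $T$ therefore form $D$, and those in the other $m$ classes form $\{c_i\}$. The pairs $(l,l')$ in these $m$ classes define the required permutation. ∎
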